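# Zero-Range Processes with Multiple Condensates: Creation and Evaporation Times beyond the Arrhenius Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The creation and evaporation times of condensates are determined for the totally asymmetric zero-range processes with non-monotonic hopping rates introduced by Schwarzkopf, Evans and Mukamel. For algebraically increasing rates we prove that a block of sites on the ring evolves like an open chain fed by a Poisson source, accurately enough to control rare events. This gives both times with their exact prefactors. Each exceeds the Arrhenius estimate by a power of the system size. For exponentially increasing rates we find the order of both times at every supercritical density. When the excess mass exactly fills an integer number of condensates, the exponents depend on that number.

## 1. Introduction

Many driven systems, from shaken granular matter to traffic, gather a finite share of their mass in a vanishing share of their volume. The standard model of such real-space condensation is the zero-range process (ZRP), in which a site holding $n$ particles emits one at rate $u(n)$ [2]. For $u(n)=1+b/n$ with $b>2$, the mass in excess of the density $\rho_c=1/(b-2)$ collects on one site.

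Schwarzkopf, Evans and Mukamel [1] split this condensate by adding to $u(n)$ a term that grows with $n$. On a ring of $L$ sites, the term $c(n/L)^k$ produces many mesocondensates, while $e^{n-aL}$ produces finitely many extensive condensates. They used an Arrhenius law to estimate the time $\tau_c$ for which a site waits for a condensate and the time $\tau_e$ for which it keeps one. With $\kappa=k/(k+1)$, their prediction in the algebraic case is

$$\tau_c\sim (L/\ln L)^{b\kappa},\qquad \tau_e\sim L^{(b-1)\kappa}(\ln L)^{-(1+bk)/(k+1)}. \tag{1}$$

In the exponential case they predicted $\tau_c\sim L^b$ and $\tau_e\sim L^{b-1}$ when the excess mass fills an integer number of condensates. They left the other densities open.

A finer approximation treats the occupation of one site as a birth–death chain. Godrèche and Luck [3] used it for a single condensate and observed that it adds a factor of the system size to the Arrhenius estimate. Thompson *et al.* [4] applied it to condensates of bounded size. Both works assume the Markov property of one site. Rigorous dynamical results have been obtained for a single condensate, on a fixed lattice [5–7] and for reversible dynamics in the thermodynamic limit [8]. The rigorous work closest to the present models is static [9, 10].

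Here we prove that the birth–death description is asymptotically exact for the mesocondensates of [1]. It follows that both estimates in (1) are too small by a factor of order $(L/\ln L)^\kappa$. We also determine the orders of the timescales in the exponential case.

Section 2 defines the model. Sections 3 and 4 supply the steady-state estimates that we need. Section 5 contains the main results, Theorems 1–3, and Section 6 compares them with [1].

## 2. Model definition

Fix $b>2$ and an excess density $\Delta>0$. The ring holds $N=\lfloor(\rho_c+\Delta)L\rfloor$ particles, and $\rho=N/L$. A particle hops from $x$ to $x+1$ at rate $u(n_x)$. Here $u(0)=0$, and for $n\ge1$ we take one of

$$u(n)=1+b/n+c(n/L)^k\qquad(c,k>0), \tag{2}$$

$$u(n)=1+b/n+e^{n-aL}\qquad(a>0). \tag{3}$$

As $L\to\infty$, the symbol $\simeq$ means that a ratio tends to one, and $\asymp$ that it stays between positive constants. The constants $C,\gamma>0$ do not depend on $L$ and may change from line to line. A quantity is *negligible* if it is $O(e^{-L^\gamma})$.

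### 2.1 Steady-state properties

Put $f(n)=\prod_{j=1}^n u(j)^{-1}$, and let $p(n)\propto z^nf(n)$ be the single-site law at fugacity $z$. Write $\mu$ for the product measure with marginal $p$, and $S_j$ for the mass on $j$ sites. The steady state on the ring is $\pi=\mu(\,\cdot\mid S_L=N)$. We denote the law of the stationary process by $P$. Its time reversal is the same ZRP with the direction of hopping reversed.

An *open chain* is a finite row of sites with the same hopping rates. Particles enter the first site as a Poisson process of rate $z$ and leave from the last. We use Burke's theorem in the following form [11, ch. 2].

> The measure $\mu$ is stationary for an open chain. In the stationary chain the departures form a Poisson process of rate $z$, and the configuration at time $t$ is independent of the departures before $t$.

For the rate $1+b/n$, the critical single-site law is

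$$p_0(n)=\frac{A\,n!}{\Gamma(n+b+1)},\qquad A=(b-1)\Gamma(b).$$

It has mean $\rho_c$, and $p_0(n)\simeq An^{-b}$ for large $n$.

## 3. Steady state for algebraically increasing $u(n)$

### 3.1 Grand canonical analysis

We follow the saddle-point analysis of [1], keeping track of the constants. Write $z=e^h$ and define

$$m=L(h/c)^{1/k},\qquad \lambda=hm,\qquad \sigma=m/\sqrt{k\lambda},\qquad \psi(x)=x-\frac{x^{k+1}}{k+1}.$$

Then $h=c^{1/(k+1)}(\lambda/L)^\kappa$. The function $\psi$ increases on $[0,1]$ and decreases afterwards, with $\psi(1)=\kappa$ and $\psi''(1)=-k$.

At first let $\lambda$ range between $\frac12(b-2)\ln L$ and $2(b-2)\ln L$. Then $m$, $\sigma$ and $1/h$ are all $L^{\kappa+o(1)}$. For $j\le2m$,

$$\ln u(j)=\ln(1+b/j)+h(j/m)^k+O(h/j+h^2),$$

and the errors sum to $o(1)$. Hence, uniformly in $n\le 2m$,

$$\tfrac{b-1}{b}\,z^nf(n)\simeq p_0(n)\,e^{\lambda\psi(n/m)}.$$

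For $n\ge2m$, successive weights have ratio $z/u(n+1)\le e^{-h/C}$.

We split the moments of these weights at $n=1/h$. By dominated convergence, the range $n\le1/h$ contributes $1+o(1)$ to the zeroth moment and $\rho_c+o(1)$ to the first. It contributes $O(1/h)$ to the second. For $n>1/h$ we have $n^{-b}\le\lambda^bm^{-b}$, so Laplace's method applies. This range contributes $(1+o(1))m^jW$ to the $j$th moment, where

$$W=\sqrt{2\pi}\,A\,\sigma\,m^{-b}e^{\kappa\lambda}.$$

All but a vanishing fraction of that contribution comes from $n\simeq m$.

The mean of $p$ is therefore asymptotic to $(\rho_c+mW)/(1+W)$, and

$$\ln(mW)=\kappa\lambda-\kappa(b-2)\ln L+o(\ln L).$$

The mean is continuous and increasing in $h$. It tends to $\rho_c$ at the lower end of our range and to infinity at the upper end. From now on we choose $z$ so that the mean equals $\rho$, which forces $mW\to\Delta$.

In summary, writing $v$ for the variance of $p$,

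$$\lambda\simeq(b-2)\ln L,\qquad h\simeq c^{1/(k+1)}\Big(\frac{(b-2)\ln L}{L}\Big)^{\kappa}, \tag{4}$$

$$p(n)\simeq p_0(n)e^{\lambda\psi(n/m)}\qquad(n\le2m), \tag{5}$$

$$w:=\sum_{n>1/h}p(n)\simeq\sum_{m/2<n\le2m}p(n)\simeq\frac\Delta m,\qquad v\simeq\Delta m. \tag{6}$$

The peak has position $m$ and width $\sigma$, and $p(n)\asymp w/\sigma$ for $|n-m|\le\sigma$.

### 3.2 Canonical analysis

**Lemma 1.** *We have $\pi\le CL\mu$. Fix $0<\theta<1-\kappa$, and let $\Lambda$ be a set of at most $L^{1-\theta}$ sites. There is a set $\mathcal G$ of configurations on $\Lambda$ such that $\mu(\mathcal G^c)$ and $\pi(\mathcal G^c)$ are negligible, and the marginal of $\pi$ on $\Lambda$ equals $(1+O(L^{-\gamma}))\mu$ on $\mathcal G$.*

*Proof.* Section 3.1 gives

$$\sum_np(n)(n-\rho)^2e^{|n-\rho|/m}\le Cv. \tag{7}$$

Thus the characteristic function $\varphi$ of $n-\rho$ satisfies $\ln\varphi(t)=-vt^2/2+O(vm|t|^3)$ for $|t|\le1/m$. For all $|t|\le\pi$,

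$$1-|\varphi(t)|^2\ge p(0)\sum_{|n-m|\le\sigma}p(n)(1-\cos tn)\ge \frac wC\min(1,\sigma^2t^2).$$

Here $w\sigma^2\asymp v/\ln L$ and $Lw=L^{1-\kappa+o(1)}$.

Take a small $\varepsilon>0$. For $|t|\ge L^\varepsilon/\sqrt{Lv}$, the quantity $|\varphi(t)|^{L/2}$ is negligible. For smaller $t$ we have $Lvm|t|^3\le L^{3\varepsilon-(1-\kappa)/2+o(1)}$. Fourier inversion gives, uniformly in $s$ and in $L/2\le j\le L$,

$$\sqrt{2\pi jv}\;\mu(S_j=s)=e^{-(s-j\rho)^2/2jv}+O(L^{-\gamma}). \tag{8}$$

In particular $\mu(S_L=N)\ge1/(CL)$, which is the first claim.

Let $S_\Lambda$ be the mass in $\Lambda$, and set

$$\mathcal G=\{|S_\Lambda-\rho|\Lambda||\le L^{-\theta/4}\sqrt{Lv}\}.$$

The density of the marginal with respect to $\mu$ is $\mu(S_{L-|\Lambda|}=N-s)/\mu(S_L=N)$, evaluated at $s=S_\Lambda$. By (8) it is $1+O(L^{-\gamma})$ on $\mathcal G$. Finally, (7) and Chernoff's bound with parameter $L^{\theta/2}/\sqrt{Lv}\le1/m$ give $\mu(\mathcal G^c)\le Ce^{-L^{\theta/4}}$. ∎

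By (8), formula (5) also holds for the canonical single-site law. By the first claim and Chernoff's bound, the number of mesocondensates is $(1+o(1))\Delta L/m$ with probability tending to one. The static exponents of [1] are thus correct for the rates (2).

## 4. Steady state for exponentially increasing $u(n)$

For the rates (3) we take $z=1$. Then:

- $p(n)\le Cp_0(n)$ for all $n$, and $p(n)\asymp p_0(n)$ for $n\le aL$;
- $p(n)=(1+O(L^{1-b}))p_0(n)$ for $n\le aL/2$;
- $p(n)\le CL^{-b}e^{-(n-aL)}$ for $n>aL$.

Let $q=\lceil\Delta/a\rceil$ and $r=\Delta-(q-1)a$, and fix $0<\alpha'<\beta'<r$. The scale of the mass fluctuations of the critical fluid is

$$s_L=L^{1/(b-1)}\ \ (b<3),\qquad s_L=\sqrt{L\ln L}\ \ (b=3),\qquad s_L=\sqrt L\ \ (b>3).$$

Put $Z=\mu(S_L=N)$ and $Z_j=L^{j(2-b)-1}$.

**Lemma 2.** *We have*

$$Z\asymp Z_q\quad(\Delta<qa),\qquad Z\asymp Z_q(s_L/L)^{q-1}+Z_{q+1}\quad(\Delta=qa). \tag{9}$$

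*Moreover,*

$$\pi(\alpha'L\le n_1\le\beta'L)\le \frac{CZ_{q+1}}{LZ},\qquad \pi(n_1\ge\beta'L)\ge\frac1{CL}. \tag{10}$$

The first case of (9) is a local form of the fewest-big-jumps principle of Kerriou and Mörters [9], and we use the same kind of decomposition.

*Proof. Upper bounds.* Call a site *large* if it holds more than $\varepsilon L$ particles, where $\varepsilon<\alpha'$ is small. Fix $0<\eta<(r-\beta')/q$ and $0<d<\min(1,b-2)$. Apply Chernoff's bound with parameter $d\ln L/(\varepsilon L)$. It shows that the mass on the sites that are not large exceeds $(\rho_c+\eta)L$ with $\mu$-probability $O(L^{-d\eta/2\varepsilon})$. This power can be made as small as we like by decreasing $\varepsilon$. Occupations above $(a+\eta)L$ have negligible probability.

Outside these exceptional events, $S_L=N$ requires at least $q$ large sites. If also $\alpha'L\le n_1\le\beta'L$, it requires at least $q+1$, one of which is site 1.

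The configurations with $S_L=N$ and at least $j$ large sites have weight at most $CZ_j$. Indeed, the sites can be chosen in at most $L^j$ ways. Each of $j-1$ of them is large with probability $O(L^{1-b})$. The occupation of the last is fixed by the total mass and costs $O(L^{-b})$. Prescribing one of the sites saves a factor $L$. This proves the first bound in (10) and the upper bound in (9) for $\Delta<qa$.

For $\Delta=qa$ it remains to treat exactly $q$ large sites. Let the other sites carry mass $\rho_cL+X$. The large sites then share $qaL-X+O(1)$ particles. By the cut-off in $p$, their total weight is at most $CL^{-bq}(1+|X|)^{q-1}$.

Split $X$ into contributions from occupations up to $s_L$ and from occupations in $(s_L,\varepsilon L]$. The first part, which includes the term $-\rho_cL$, has mean $O(s_L)$, variance $O(s_L^2)$ and summands bounded by $s_L$. Its $j$th absolute moment is therefore $O(s_L^j)$. The second part is a sum of non-negative terms with mean $O(s_L)$. For $q\ge2$, Rosenthal's inequality bounds its $(q-1)$th moment by

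$$Cs_L^{q-1}+CL\sum_{s_L<n\le L}n^{q-1-b}\le C\big(s_L^{q-1}+L^{q+1-b}\big).$$

For $q=1$ no moment bound is needed. Multiplying by $L^{q-bq}$ gives the upper bound in (9).

*Lower bounds.* Take $y_1,\dots,y_j\in(0,a)$ with sum $\Delta$, and choose $j$ sites. Give $j-1$ of them occupations within a small multiple of $L$ of $y_iL$. With probability tending to one, the $L-j$ unchosen sites include no large site and have mass $\rho_cL+o(L)$. The last chosen site takes the remaining mass. These configurations have weight at least $Z_j/C$.

For $\Delta<qa$, use $j=q$ and $y_i=\Delta/q$. For $\Delta=qa$, use $j=q+1$, with $y_1\in(\beta',a)$ and the other $y_i$ equal.

It remains to obtain the term $Z_q(s_L/L)^{q-1}$ when $\Delta=qa$. Under $p_0$, the variable $X/s_L$ converges to a Gaussian or $(b-1)$-stable law with full support. The $L$-fold products of $p$ and $p_0$ differ by $O(L^{2-b})$ in total variation. So, with probability at least $1/C$, none of the $L-q$ sites is large and $s_L\le X\le2s_L$. The deficit $X$ can then be shared among $q$ nearly full sites in at least $s_L^{q-1}/C$ ways.

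All the configurations used in these lower bounds have an occupation above $\beta'L$. Hence $\pi(\max_xn_x\ge\beta'L)\ge1/C$, and translation invariance completes (10). ∎

## 5. Dynamics

### 5.1 Creation and evaporation timescales

Choose integer thresholds $\alpha<\beta$. Put $\chi(t)=1$ if $n_1$ has visited $[\beta,\infty)$ more recently than $[0,\alpha]$, and $\chi(t)=0$ otherwise. A switch from 0 to 1 is a *creation*, and a switch back is an *evaporation*. Let $\nu$ be the stationary rate of creations, and define

$$\tau_c=P(\chi=0)/\nu,\qquad \tau_e=P(\chi=1)/\nu. \tag{11}$$

By the ergodic theorem, these are the mean durations of the fluid and condensed periods in a long time series, as in [1].

### 5.2 Reduction of the ring to an open chain

In this subsection and the next, the rates are (2). Let $Q$ be the law of the stationary open chain on sites $1,\dots,\ell$, with the fugacity of Section 3.

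**Theorem 1.** *Fix $\delta>0$. There is $\gamma>0$ such that the following holds for all large $L$. If $\ell\le L^{1-\delta}$ and $T\le L^{1+\kappa-\delta}$, then every event $E$ determined by $n_1,\dots,n_\ell$ on $[0,T]$ satisfies*

$$|P(E)-Q(E)|\le L^{-\gamma}Q(E)+e^{-L^\gamma}. \tag{12}$$

The main error is relative, so (12) applies to events whose probability is any power of $1/L$.

The idea is that a mesocondensate emits at nearly the constant rate $z$. Over a short time its output is exactly Poisson with probability one half, in the spirit of Nummelin's splitting [12]. Such a site cuts the ring. We move the cut downstream from one time slice to the next.

*Proof.* We may assume $\delta<\min(\kappa,1-\kappa)$ and $T=L^{1+\kappa-\delta}$. Put $\varepsilon=\delta/4$. Cover $[0,T]$ by $K=\lceil T/t_0\rceil$ slices of length $t_0=\sigma^2L^{-\varepsilon}$.

Upstream of site 1, place consecutive blocks $B_1,\dots,B_K$ of $\lceil mL^\varepsilon\rceil$ sites each. They are ordered in the direction of hopping, and $B_K$ ends at site 0. Their total length is $L^{1-\delta/2+o(1)}$. Together with $1,\dots,\ell$ they form an interval $\Lambda$ of at most $L^{1-\delta/3}$ sites.

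The *candidates* of slice $j$ are the sites $y\in B_j$ with $|n_y-m|\le\sigma$ at the start of that slice. List them in the direction of hopping as $y_1,y_2,\dots$. Since $u(n)=1+b/n+h(n/m)^k$ and $h\sigma/m=1/(k\sigma)$,

$$u(n)=z+O(1/\sigma)\qquad\text{for }|n-m|\le2\sigma. \tag{13}$$

*Step 1: a process with a moving cut.* Start from $\mu$ on $\Lambda$. At the start of slice $j$, draw an independent index $I_j$ that equals $i$ with probability $2^{-i}$. Let $Y_j$ be the $I_j$th candidate, or the last site of $B_j$ if there are too few candidates. Delete $Y_j$ and all sites upstream of it. During the slice, feed site $Y_j+1$ with a fresh Poisson process of rate $z$.

In this *cut process*, sites $1,\dots,\ell$ have exactly the law $Q$. To see this, suppose that at the start of slice $j$ the configuration on $B_j\cup\dots\cup B_K$ has law $\mu$. Suppose also that it is independent of the initial state of $1,\dots,\ell$ and of the earlier arrivals at site 1. Both statements hold for $j=1$.

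The event $\{Y_j=y\}$ depends only on $I_j$ and on sites up to $y$. Given this event, the sites $y+1,\dots,0$ therefore form a stationary open chain during the slice. By Burke's theorem, the arrivals at site 1 in this slice are Poisson and independent of that chain's final configuration, which has law $\mu$. This completes the induction. The arrivals at site 1 thus form a Poisson process independent of the initial state of $1,\dots,\ell$, as required.

*Step 2: finding the cut process inside the ring.* Run the ring from any initial law. For a candidate $y$ of slice $j$, put

$$D_y(t)=\exp\Big(\int(u(n_y)-z)\,ds\Big)\prod_{\text{hops from }y}\frac z{u(n_y(s-))}.$$

The integral and the product run from the start of the slice to $t$. This is the martingale density that changes the emission rate of $y$ to $z$.

Let $\zeta_j$ be the first time in the slice at which some candidate has $|n_y-m|\ge2\sigma$ or $|\ln D_y|\ge\frac12$. Freeze all the $D_y$ at $\zeta_j$. By (13), the frozen martingales take values in $(0,2)$.

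Given the whole trajectory, toss one independent coin for each candidate of each slice. Its probability of heads is half the final value of $D_y$. Let $I_j$ be the rank of the first head in slice $j$. These coins do not alter the law of the trajectory.

Different sites never emit simultaneously, so

$$U_i(t)=\tfrac12D_{y_i}(t)\prod_{i'<i}\big(1-\tfrac12D_{y_{i'}}(t)\big)$$

is a bounded martingale. It is therefore the conditional probability of $I_j=i$, given the trajectory up to $t$ and the indices of earlier slices. At the start of the slice it equals $2^{-i}$, as in Step 1.

Conditioning on $I_j=i$ reweights the slice by $2^iU_i$. By Girsanov's theorem for point processes [13], the emission rate of each site $x$ is multiplied by the factor by which $U_i$ changes at a hop from $x$. Before $\zeta_j$, this factor is $z/u(n_x)$ for $x=y_i$. It is 1 for every site of $\Lambda$ downstream of $y_i$. Thus $y_i$ emits at rate $z$, and the sites downstream of it follow their usual rules.

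Say that a *failure* occurs if a slice has no head or if $\zeta_j$ falls within its slice. Suppose that the initial marginal on $\Lambda$ is $\mu$. Until the first failure, the part of $\Lambda$ downstream of the current cut then has exactly the transition rules of Step 1. Continuing it with fresh randomness after a failure produces the cut process. Hence the law of sites $1,\dots,\ell$ differs from $Q$, in total variation, by at most the probability of a failure.

*Step 3: failures are negligible under $P$.* There are only polynomially many slices and sites. By stationarity it suffices to treat one slice, $[0,t_0]$. We use Bernstein's inequality for martingales [14]: if $M(0)=0$, the jumps of $M$ are at most $d$ in size, and its predictable quadratic variation is at most $V$, then

$$P(\sup|M|\ge x)\le2\exp\big(-x^2/[2(V+dx)]\big). \tag{14}$$

(a) Under $\mu$, each site of the block is a candidate with probability at least $1/(Cm)$. By Chernoff's bound and $\pi\le CL\mu$, there are at least $L^\varepsilon/C$ candidates except with negligible probability. Given the starting configuration, the probability of no head is then at most $2^{-L^\varepsilon/C}$.

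(b) Let $M(t)$ be the number of departures from $y$ by time $t$, minus $\int_0^tu(n_y)\,ds$. Let $\widehat M$ be the corresponding martingale for the time reversal of the slice. Departures from $y$ in the reversed process are arrivals at $y$ in the original one, and the two integrals cancel. Apart from a convention at jump times,

$$n_y(t)-n_y(0)=\widehat M(t_0)-\widehat M(t_0-t)-M(t).$$

This is a forward–backward decomposition of Lyons–Zheng type [15]. Since $n_y\le N$, the rates (2) are bounded. Apply (14) with $V=Ct_0$, $d=1$ and $x=\sigma/3$. It shows that $n_y$ moves by $\sigma$ during the slice with negligible probability.

(c) Up to $\zeta_j$,

$$\ln D_y=\int\ln(z/u)\,dM+\int\big(u\ln(z/u)+u-z\big)\,ds,\qquad u=u(n_y(s-)).$$

By (13), the second term is $O(t_0/\sigma^2)=O(L^{-\varepsilon})$. The first satisfies (14) with $V=CL^{-\varepsilon}$ and $d=C/\sigma$. So $|\ln D_y|$ reaches $\frac12$ with negligible probability.

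*Step 4: the initial law.* Take $\mathcal G$ from Lemma 1 with $\theta=\delta/3$. Let $\widetilde P$ be the ring dynamics started as follows. Sample $\Lambda$ from $\mu$. On $\mathcal G$, sample the other sites from the conditional law under $\pi$. Off $\mathcal G$, leave them empty.

On the event that the initial state lies in $\mathcal G$, we have $dP/d\widetilde P=1+O(L^{-\gamma})$. The complementary event is negligible under both laws. By Step 3, failures are therefore also negligible under $\widetilde P$. By Step 2, $\widetilde P(E)-Q(E)$ is negligible, and (12) follows. ∎

### 5.3 Timescales for the algebraically increasing case

**Theorem 2.** *Let the thresholds satisfy $h\alpha\to0$, $h\beta\to\infty$ and $\beta\le m$; for example, $\alpha=0$ and $\beta=\lfloor m\rfloor$. For all $b>2$ and $c,k,\Delta>0$,*

$$\tau_c\simeq\frac b{b-1}\,c^{-\frac{b+1}{k+1}}\Big(\frac L{(b-2)\ln L}\Big)^{(b+1)\kappa}, \tag{15}$$

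$$\tau_e\simeq\frac{b\Delta}{b-1}\,c^{-\frac b{k+1}}\,\frac{L^{b\kappa}}{[(b-2)\ln L]^{b\kappa+1}}. \tag{16}$$

*More precisely, up to relative errors $O(L^{-\gamma})$, these times equal*

$$\tau_c^Q=\sum_{n=\alpha}^{\beta-1}\frac{\sum_{j\le n}p(j)}{zp(n)},\qquad \tau_e^Q=\sum_{n=\alpha}^{\beta-1}\frac{\sum_{j>n}p(j)}{zp(n)}. \tag{17}$$

*If $k(b-2)<1$, the long-run fraction of condensed periods lasting longer than $s\tau_e$ tends to $e^{-s}$ for every $s>0$.*

*Proof. The birth–death chain.* For $\ell=1$, $Q$ is the birth–death chain with rates $z$ and $u(n)$. The sums (17) are its standard mean passage times between $\alpha$ and $\beta$. Define

$$R(n,n')=\sum_{n\le j<n'}\frac1{zp(j)},\qquad R=R(\alpha,\beta).$$

Put $\omega(n)=R(\alpha,\min(n,\beta))/R$, which vanishes for $n\le\alpha$. Then

$$\tau_c^Q+\tau_e^Q=R,\qquad \tau_e^Q=R\sum_np(n)\omega(n).$$

On $[0,1]$ we have $\psi(x)\ge\kappa x$. So (5) gives $1/p(n)\le C(n+1)^be^{-\kappa hn}$ for $n\le m$. Also $\lambda\psi(y/\lambda)\to y$ for fixed $y$. By dominated convergence, if $n\le m$ and $hn\to x\in[0,\infty]$, then

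$$h^{b+1}R(0,n)\to\frac1A\int_0^xy^be^{-y}\,dy. \tag{18}$$

Hence $R\simeq\frac b{b-1}h^{-(b+1)}$, and $R(n,m)=o(R)$ whenever $hn\to\infty$.

For $n\le1/h$ we have $\omega(n)\le C(hn)^{b+1}$. This range contributes $O(h^{b-1})=o(w)$ to $\sum p\omega$, because $b>2$. For $n>m/2$, $\omega(n)\to1$ uniformly. By (6), $\sum p\omega\simeq w$. Thus $\tau_c^Q\simeq R$ and $\tau_e^Q\simeq wR$. Inserting (4) and $w\simeq\Delta h/\lambda$ gives the right-hand sides of (15) and (16).

*Crossings are short.* From any starting point, the mean time that the chain spends at $n$ before leaving $(\alpha,\beta)$ is at most $p(n)\min\{R(\alpha,n),R(n,\beta)\}$. By (5),

$$\frac{p(n)}{p(j)}\le C\quad(j\le n\le1/h),\qquad \frac{p(n)}{p(j)}\le C\lambda^b\quad(1/h\le n\le j\le m).$$

So the mean exit time is at most $C\lambda^bm^2=L^{2\kappa+o(1)}$.

Choose $T=L^{1+\kappa-\delta}$ with $0<\delta<1-\kappa$. By the Markov property, the event that $n_1$ stays in $(\alpha,\beta)$ throughout $[0,T/3]$ is negligible under $Q$. By Theorem 1 it is also negligible under $P$. Outside this event, $\chi$ on $[T/3,T]$ is determined by the path of $n_1$ on $[0,T]$.

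*Transfer to the ring.* Theorem 1 now applies to $\{\chi(T)=0\}$ and $\{\chi(T)=1\}$. It also applies to $\{\mathcal N\ge i\}$, where $\mathcal N$ counts the creations in $[T/3,2T/3]$.

Under either law, $\mathcal N$ is at most the number of arrivals at site 1, which is dominated by a Poisson variable of mean $CT$. Thus only $O(T)$ terms of the sum

$$\nu T/3=\sum_{i\ge1}P(\mathcal N\ge i)$$

matter, and the additive errors in (12) remain negligible. Under $Q$, all three quantities on the right-hand sides of (11) are bounded below by a power of $1/L$. They therefore agree under $P$ and $Q$ up to relative errors $O(L^{-\gamma})$. This proves (15)–(17).

*The lifetime distribution.* The condition $k(b-2)<1$ is equivalent to $b\kappa<1+\kappa$. We may then choose $\delta$ so that $\tau_e=o(T)$. Repeat the preceding argument, counting only creations followed by a condensed period longer than $s\tau_e$. This reduces the claim to the hitting time $T_\alpha$ of $\alpha$ for the chain started at $\beta$.

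Let $g(n)=\mathbb E_n e^{-sT_\alpha/\tau_e}$, which is decreasing in $n$. Multiply its backward equation by $p$ and sum over states above $n\ge\alpha$. The result is

$$zp(n)\,[g(n)-g(n+1)]=\frac s{\tau_e}\sum_{j>n}p(j)g(j). \tag{19}$$

The tail sum of $p$ is at most $w$ for $n\ge1/h$, and at most $Cmp(n)$ for $m\le n\le2m$. Put $n_-=\min(\beta,\lfloor m/2\rfloor)$. By (19), $g$ varies on $[n_-,2m]$ by at most

$$Cs\,[\,wR(n_-,m)+m^2\,]/\tau_e=o(1).$$

Dividing (19) by $zp(n)$ and summing over $\alpha\le n<\beta$ gives

$$1-g(\beta)=\frac{sR}{\tau_e}\sum_jp(j)\omega(j)g(j)=sg(\beta)+o(1).$$

So $g(\beta)\to1/(1+s)$, the Laplace transform of the exponential law. ∎

Equation (18) shows why the Arrhenius law fails. A site holding $x/h$ particles reaches $\beta$ before $\alpha$ with limiting probability

$$\frac1{\Gamma(b+1)}\int_0^xy^be^{-y}\,dy.$$

By Theorem 1 this also holds on the stationary ring. The barrier is therefore spread over about $1/h$ values of the occupation. This width is the factor missing from (1).

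### 5.4 Timescales for the exponentially increasing case

We return to the rates (3) and the notation of Section 4. The thresholds are now macroscopic: $\alpha=\lfloor\alpha'L\rfloor$ and $\beta=\lfloor\beta'L\rfloor$, with $0<\alpha'<\beta'<r$.

**Theorem 3.** *For all $b>2$ and $a,\Delta>0$, we have $\tau_e\asymp\tau_c/L$, and*

$$\tau_c\asymp\begin{cases}L^{b+1},&(q-1)a<\Delta<qa,\\[2pt] L^{b+1}(s_L/L)^{q-1}+L^3,&\Delta=qa.\end{cases} \tag{20}$$

*Proof.* By (10) and Markov's inequality,

$$\frac1{CL}\le\pi(n_1\ge\beta)\le P(\chi=1)\le\pi(n_1>\alpha)\le \frac CL.$$

In view of (9) and (11), it suffices to show that

$$\nu\asymp\frac{Z_{q+1}}{L^3Z}. \tag{21}$$

*Upper bound.* Let $\mathcal L$ be the generator of the ring. Let $H$ be the probability, as a function of the configuration, that $n_1$ reaches $[\beta,\infty)$ before $[0,\alpha]$. Each evaporation corresponds to exactly one last exit from $\{n_1\ge\beta\}$. Thus $\nu$ is the capacity [16]

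$$\nu=\langle\mathbf 1_{n_1\ge\beta},-\mathcal LH\rangle_\pi.$$

Since $\mathcal LH=0$ between the thresholds, the indicator may be replaced by any function that is 0 for $n_1\le\alpha$ and 1 for $n_1\ge\beta$.

For a configuration $\xi$ of $N-1$ particles, let $\xi^x$ be $\xi$ with one particle added at $x$. The flux $F(\xi)=\pi(\xi^x)u(\xi_x+1)$ does not depend on $x$. Replacing the indicator by $H$ gives

$$\nu=\tfrac12\sum_\xi F(\xi)\sum_x[H(\xi^x)-H(\xi^{x+1})]^2.$$

Replacing it by a function $g(n_1)$, and telescoping around the ring, gives

$$\nu=\sum_\xi F(\xi)\,[g(\xi_1+1)-g(\xi_1)]\,[H(\xi^1)-H(\xi^2)].$$

The Cauchy–Schwarz inequality now yields

$$\nu\le2\sum_{n\ge1}\pi(n_1=n)\,u(n)\,[g(n)-g(n-1)]^2.$$

Take $g$ linear on $[\alpha,\beta]$, where $u$ is bounded, and use (10). This is the upper bound in (21).

*Lower bound.* Choose a straight path $y(t)\in(0,a)^{q+1}$, $0\le t\le1$. Let $y_0$ rise from below $\alpha'$ to a value in $(\beta',r)$, and let the other coordinates equal $(\Delta-y_0)/q$. Fix a thin tube around this path. It should stay away from the boundary of $(0,a)^{q+1}$, and force $y_0$ to start below $\alpha'$ and end above $\beta'$. Take $\varepsilon$ smaller than every coordinate in the tube.

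Mark site 1 and $q$ other sites, and number them $0,\dots,q$ around the ring. Consider a reference process in which the marked sites emit at rate 1 regardless of their occupation, which may become negative. The unmarked sites start from $\mu$ and follow the usual rules. Give $q$ of the marked sites uniform initial occupations within $\eta L$ of $y_i(0)L$, with $\eta$ small. The total mass $N$ fixes the last one.

Each unmarked stretch is a stationary open chain. At any fixed time its mass is within $o(L)$ of its mean in probability, by the law of large numbers. By Burke's theorem, the change in its mass is a difference of two Poisson processes of rate 1. That change is therefore tight when mass is measured in units of $L$ and time in units of $L^2$. Together these facts show that the mass of each stretch varies by $o(L)$ in probability over the whole of $[0,L^2]$. This holds uniformly in the positions of the marks.

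In these units, the increments of the marked occupations thus converge to $(\mathcal B_{i-1}-\mathcal B_i)_i$. Here the $\mathcal B_i$ are independent Brownian motions, indexed cyclically. The limit has full support among continuous paths that start at zero and have coordinate sum zero. So, with reference probability at least $1/C$, the marked sites follow the tube and no unmarked site is initially large.

Inside the tube, the true emission rates of the marked sites are $1+O(1/L)$. The logarithm of the Girsanov density, stopped on leaving the tube, therefore has bounded mean and variance over the time $L^2$. By Chebyshev's inequality, this density is at least $1/C$ on a subevent that still has probability at least $1/C$. On that subevent, the density of $\pi$ with respect to the reference initial law is at least $L^{q-b(q+1)}/(CZ)$.

There are at least $L^q/C$ choices of marks. The corresponding events are disjoint, because the marks are exactly the initially large sites. Each event contains a creation at site 1 during $[0,L^2]$. Therefore

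$$\nu L^2\ge\frac{L^{2q-b(q+1)}}{CZ}=\frac{Z_{q+1}}{CLZ},$$

which completes (21). ∎

## 6. Conclusions

For the algebraic rates, a block of the ring behaves as an open chain for times up to $L^{1+\kappa-\delta}$. The creation and evaporation times are given by (15) and (16). Up to logarithms they grow as $L^{(b+1)\kappa}$ and $L^{b\kappa}$, in place of the $L^{b\kappa}$ and $L^{(b-1)\kappa}$ predicted in [1]. To leading order, the creation time does not depend on the density.

The simulations in [1] were found to agree with (1) at $b=4$ and $k=5$, where its exponents are $10/3$ and $5/2$. The logarithms offer a possible explanation. On a double logarithmic plot, the right-hand sides of (15) and (16) have local slopes

$$(b+1)\kappa\Big(1-\frac1{\ln L}\Big)\qquad\text{and}\qquad b\kappa-\frac{b\kappa+1}{\ln L}.$$

At $L\approx150$ these are about $3.33$ and $2.47$. This comparison is only indicative, since other corrections also decay slowly.

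For the exponential rates at non-integer $\Delta/a$, we have $\tau_c\asymp L^{b+1}$ and $\tau_e\asymp L^b$ for any number of condensates. For one condensate this agrees with the estimate of [3].

At integer $\Delta/a=q$ and $b\ge3$, the exponent of $\tau_c$ is $\max\{b+1-(q-1)/2,\,3\}$. It equals the Arrhenius value $b$ only if $q=3$, or if $b=3$ and $q\ge3$. For $b<3$ the exponent always exceeds $b$. The numerical test in [1] used $b=3$ and $q=3$. There (20) gives $\tau_c\asymp L^3\ln L$ and $\tau_e\asymp L^2\ln L$, which accounts for the agreement observed.

Three questions remain open here. The exponential law of mesocondensate lifetimes is proved only for $k(b-2)<1$, although their mean is obtained for all parameters. For the exponential rates we obtain orders with macroscopic thresholds, without prefactors. Finally, the moving cut relies on totally asymmetric hopping, and other geometries would need a different argument.

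## References

1. Y. Schwarzkopf, M. R. Evans and D. Mukamel, *J. Phys. A* **41**, 205001 (2008); arXiv:0801.4501.
2. M. R. Evans and T. Hanney, *J. Phys. A* **38**, R195 (2005).
3. C. Godrèche and J. M. Luck, Dynamics of the condensate in zero-range processes, arXiv:cond-mat/0505640.
4. A. G. Thompson, J. Tailleur, M. E. Cates and R. A. Blythe, Zero-range processes with saturated condensation: the steady state and dynamics, arXiv:0912.3009.
5. J. Beltrán and C. Landim, *Probab. Theory Relat. Fields* **152**, 781 (2012).
6. C. Landim, Metastability for a non-reversible dynamics: the evolution of the condensate in totally asymmetric zero range processes, arXiv:1204.5987.
7. I. Seo, Condensation of non-reversible zero-range processes, arXiv:1801.05934.
8. I. Armendáriz, S. Grosskinsky and M. Loulakis, *Probab. Theory Relat. Fields* **169**, 105 (2017).
9. C. Kerriou and P. Mörters, The fewest-big-jumps principle and an application to random graphs, arXiv:2206.14627.
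10. J. Blank, P. Chleboun, S. Grosskinsky and W. Jatuviriyapornchai, Condensation in stochastic lattice gases with size-dependent stationary weights, arXiv:2603.00806.
11. F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).
12. E. Nummelin, *Z. Wahrsch. Verw. Gebiete* **43**, 309 (1978).
13. P. Brémaud, *Point Processes and Queues: Martingale Dynamics* (Springer, 1981), ch. VI.
14. G. R. Shorack and J. A. Wellner, *Empirical Processes with Applications to Statistics* (Wiley, 1986), appendix B.
15. T. J. Lyons and W. Zheng, *Astérisque* **157–158**, 249 (1988).
16. A. Gaudillière and C. Landim, A Dirichlet principle for non reversible Markov chains and some recurrence theorems, arXiv:1111.2445.
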